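\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pvar}[1]{#1\text{-}\mathrm{var}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}
\emergencystretch=2em

\title{Sharp thresholds for Liouville regular Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asano and Ike proved that Liouville regular Jordan curves inscribe rectangles of every shape, and that area-preserving bi-Lipschitz homeomorphisms preserve Liouville regularity.
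We show that the bi-Lipschitz condition can be replaced by H\"older continuity with any exponent greater than $1/3$, and that this exponent is optimal.
More precisely, a concave modulus of continuity $\omega$ suffices if and only if $\int_0^1\omega(t)^3t^{-2}\,dt<\infty$.
We also determine the threshold on the whole Besov scale, which ends at homeomorphisms of bounded variation.
The same method applies to $W^{1,2}$ homeomorphic images of the circle, with no condition on areas, and to arcs on the critical line of Young integration.
\end{abstract}

\maketitle

\section{Introduction}

Toeplitz~\cite{Toeplitz} asked in 1911 whether the four vertices of a square can be found on every Jordan curve.
The Rectangular Peg Problem is the same question for rectangles of a given shape.
Greene and Lobb solved it for smooth curves~\cite{GL21}, and they showed that an arbitrary Jordan curve inscribes a set of shapes of positive measure~\cite{GL26}.
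Asano and Ike obtained all shapes for a large class of non-smooth curves; they attribute an independent proof to Guillermou.

\begin{theorem}[{\cite[Thm.~1.3]{AIpeg}}]\label{thm:peg}
A Liouville regular Jordan curve inscribes a rectangle of each similarity class.
\end{theorem}

We recall the terminology.
Let $\lambda=\xi\,dx$ on $\bR^2_{x,\xi}$.
A \emph{Jordan arc} is a continuous injection $\gamma=(x_\gamma,\xi_\gamma)\colon[a,b]\to\bR^2$.

\begin{definition}[{\cite[Defs.~1.2 and 1.5]{AI}}]
A Jordan arc $\gamma$ is \emph{Liouville regular} if it is the uniform limit of $C^1$-embeddings $\gamma_n$ for which the functions $f_n(t)=\int_a^t\gamma_n^*\lambda$ converge uniformly.
The limit is a \emph{Liouville primitive} for $\gamma$.
For a Jordan curve one uses embeddings of $S^1=\bR/2\pi\bZ$ and asks that the $f_n$ converge locally uniformly on $\bR$.
\end{definition}

The main theorem of~\cite{AI} (Theorem~1.6 there) states that a Jordan curve is Liouville regular if it is made of finitely many arcs of the following kinds: arcs whose coordinates have finite $p$- and $q$-variation with $1/p+1/q>1$, arcs with $x_\gamma$ of bounded variation, and images of these under area-preserving bi-Lipschitz homeomorphisms.
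The case $p=q<2$ was also found by Li and Pan~\cite{LiPan}.

Our aim is to find out how far these hypotheses can be relaxed, above all the one on the homeomorphism.
That hypothesis measures the distance to the general problem.
Indeed, by the theorems of Schoenflies and Oxtoby--Ulam~\cite{OU}, every Jordan curve of measure zero is the image of a circle under an area-preserving homeomorphism, while a curve of positive measure inscribes all rectangles by the Lebesgue density theorem.
Young integration along the image of a circle requires a H\"older exponent greater than $1/2$.
We show that the true threshold is $1/3$, and that areas need only be preserved up to a bounded factor.

Write $|E|$ for Lebesgue measure.
A homeomorphism $\phi$ of $\bR^2$ is \emph{nearly incompressible} if for each compact set $K$ there is $L$ such that
\[
 L^{-1}|E|\le|\phi(E)|\le L|E|\quad\text{for all Borel sets }E\subset K.
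\]
A \emph{modulus} is a concave homeomorphism $\omega$ of $[0,\infty)$.
We say that $\phi$ \emph{has modulus $\omega$} if $|\phi(z)-\phi(z')|\le C_K\,\omega(|z-z'|)$ on each compact set $K$.
For $0<s\le1$ and $1\le m<\infty$, we write $\phi\in B^s_m$ if
\[
 \|\phi(\cdot+h)-\phi\|_{L^m(K)}\le C_K|h|^s\qquad(|h|\le1)
\]
for each compact set $K$.
This Besov class contains the Sobolev class $W^{s,m}_\loc$.

\begin{definition}\label{def:admissible}
A nearly incompressible homeomorphism of $\bR^2$ is \emph{admissible} if it or its inverse satisfies one of the following conditions:
\begin{enumerate}
\item[(A1)] it has a modulus $\omega$ with $\displaystyle\int_0^1\frac{\omega(t)^3}{t^2}\,dt<\infty$;
\item[(A2)] it belongs to $B^s_m$ for some $1<m<\infty$ and $\displaystyle s>\frac13+\frac2{3m}$;
\item[(A3)] it has locally bounded variation.
\end{enumerate}
\end{definition}

Condition (A1) holds for $\alpha$-H\"older maps with $\alpha>1/3$, and (A3) holds for maps in $W^{1,1}_\loc$.
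Every bi-Lipschitz homeomorphism is admissible, whether or not it preserves area.

\begin{theorem}\label{thm:main}
A Jordan curve is Liouville regular if it can be cut into finitely many arcs, each of one of the following types:
\begin{enumerate}[(i)]
\item $\xi_\gamma$ has finite $p$-variation and $x_\gamma$ has finite $q$-variation, where $1\le p,q<\infty$ and $1/p+1/q\ge1$;
\item $x_\gamma$ has bounded variation;
\item the image of a line segment under a homeomorphism of $\bR^2$ of class $W^{1,2}_\loc$;
\item the image of an arc of type \textup{(i)}, \textup{(ii)} or \textup{(iii)} under a finite composition of admissible homeomorphisms.
\end{enumerate}
\end{theorem}

When areas are preserved exactly, no special form of the arc is needed.
The next statement extends the bi-Lipschitz invariance of~\cite[Thm.~5.2]{AI}.

\begin{theorem}\label{thm:invariance}
Let $\phi$ be an admissible homeomorphism that preserves Lebesgue measure, and let $\gamma$ be a Jordan arc or a Jordan curve.
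Then $\phi\circ\gamma$ is Liouville regular exactly when $\gamma$ is.
\end{theorem}

None of the thresholds can be improved.

\begin{theorem}\label{thm:sharp}
Each of the following classes contains a Jordan arc that is not Liouville regular:
\begin{enumerate}[(a)]
\item for given $p,q$ with $1/p+1/q<1$, the arcs with $\xi_\gamma$ of finite $p$-variation and $x_\gamma$ of finite $q$-variation;
\item the images of a segment under homeomorphisms that lie in $W^{1,m}_\loc$ for all $m<2$;
\item for a given modulus $\omega$ with $\int_0^1\omega(t)^3t^{-2}\,dt=\infty$, such as $\omega(t)=t^{1/3}$, the images of a segment under area-preserving homeomorphisms $\phi$ such that $\phi$ and $\phi^{-1}$ have modulus $\omega$;
\item the images of a segment under area-preserving homeomorphisms $\phi$ such that $\phi$ and $\phi^{-1}$ lie in $B^{1/3+2/(3m)}_m$ for all $m>1$, and hence in $B^s_1$ for all $s<1$.
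\end{enumerate}
\end{theorem}

Theorems~\ref{thm:peg} and~\ref{thm:main} have the following consequence.

\begin{corollary}
Every curve in Theorem~\ref{thm:main} inscribes a rectangle of each similarity class.
In particular, so does the image of a circle under a homeomorphism of the plane that lies in $W^{1,2}_\loc$, or that preserves area and is either $\alpha$-H\"older for some $\alpha>1/3$ or of locally bounded variation.
\end{corollary}

For $1/3<\alpha<1/2$, the $\alpha$-H\"older class contains curves that satisfy neither the variation criterion nor the conformal criterion of~\cite{AI}; see Proposition~\ref{prop:example}.
We do not solve the Rectangular Peg Problem for all Jordan curves.
Theorem~\ref{thm:sharp} marks the limit of what Theorem~\ref{thm:peg} can give in these scales of regularity, and it says nothing against the existence of rectangles beyond that limit.
\medskip

Our proofs replace the integral of $\lambda$ along an arc by the integral of its winding over the plane.
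This point of view has a long history.
Fathi~\cite{Fathi} and Gambaudo--Ghys~\cite{GG} expressed the Calabi invariant as an average winding, Shelukhin~\cite{Shelukhin} reproved their formula by complex analysis, and Bechara Senior~\cite{Bechara} gave a version for the action.
Ha\"issinsky~\cite{Haissinsky} extended the Calabi invariant to quasiconformal maps.
Sauzedde~\cite{Sauzedde} identified Young integrals with integrals of winding numbers, and Antonelli--Young~\cite{AY} treated $1/2$-H\"older curves under an additional summability condition.
For pointwise rotation bounds for H\"older homeomorphisms with integrable distortion, see Clop--Hitruhin--Sengupta~\cite{CHS}.

The exponent $1/3$ arises as follows.
Under an area-preserving $\alpha$-H\"older homeomorphism, the preimage of a disk of radius $\rho$ has a neighborhood of width about $\rho^{1/\alpha}$ and area $O(\rho^2)$.
Its points can therefore be joined within that neighborhood by paths of length $O(\rho^{2-1/\alpha})$.
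We deduce that the disk contributes $O(\rho^{3-1/\alpha})$ to the integrated oscillation of the winding, and these contributions are summable over dyadic scales when $\alpha>1/3$.
\smallskip

Section~\ref{sec:winding} derives Liouville regularity from uniform integrability of the winding.
Section~\ref{sec:variation} treats arcs of types (i) and (ii).
Sections~\ref{sec:twist} and~\ref{sec:admissible} study the winding created by a homeomorphism and complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:invariance}.
The examples, including those of Theorem~\ref{thm:sharp}, are in Section~\ref{sec:examples}.

\section{Winding functions and Liouville regularity}\label{sec:winding}

In this section we establish the criterion on which the rest of the paper is based.
We identify $\bR^2$ with $\bC$ by $z=x+i\xi$.
The open disk with center $z$ and radius $r$ is $B(z;r)$, and $2B$ is the disk concentric with $B$ of twice the radius.
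The letter $C$ denotes constants that may change from line to line.

\subsection{Preliminaries}

We use the following facts from~\cite{AI}.

\begin{lemma}[{\cite[Lems.~2.1--2.3, Prop.~2.7, Lem.~6.2]{AI}}]\label{lem:AI}
\leavevmode
\begin{enumerate}[(1)]
\item If Liouville regular arcs converge uniformly to a Jordan arc $\gamma$ and have uniformly convergent Liouville primitives, then $\gamma$ is Liouville regular.
\item Liouville regularity passes to subarcs and is invariant under reparametrization. Primitives are restricted and reparametrized accordingly, up to an additive constant.
\item A Jordan curve that can be cut into finitely many Liouville regular arcs is Liouville regular.
\item If a Liouville regular arc $\gamma$ is a $C^1$-embedding on an open interval $J$, then every Liouville primitive $f$ satisfies $f(t)-f(s)=\int_s^t\gamma^*\lambda$ for $s,t\in J$.
\end{enumerate}
\end{lemma}

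A family $\mathcal U$ of measurable functions on $\bC$ is \emph{locally uniformly integrable} if
\[
 \lim_{M\to\infty}\ \sup_{u\in\mathcal U}\int_K(|u|-M)_+\,dA=0
\]
for each compact set $K$.
This property is preserved by sums of two families and by composition with a fixed nearly incompressible homeomorphism.
It implies that the integrals of $|u|$ over subsets of $K$ of small measure are uniformly small.
By Vitali's theorem, a sequence in $\mathcal U$ that converges almost everywhere converges in $L^1(K)$.

\subsection{Arcs with integrable winding}

Let $\gamma\colon[a,b]\to\bC$ be a path and let $\zeta$ be a point not on it.
We denote by $\Theta_\gamma(t,\zeta)$ the increment over $[a,t]$ of a continuous argument of $\gamma-\zeta$.

\begin{definition}
A family of Jordan arcs \emph{has integrable winding} if its members have images of measure zero and the functions $\Theta_\gamma(t,\cdot)$, for all members $\gamma$ and all $t$, are locally uniformly integrable.
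A Jordan arc is \emph{absolutely Liouville regular} if it is the uniform limit of a sequence of Jordan arcs that has integrable winding.
\end{definition}

The limit arc is allowed to have positive measure.
For a path $\gamma$ in $B(0;R)$, put
\begin{equation}\label{eq:F}
 F_\gamma(t)\coloneqq\frac12\bigl[x_\gamma\xi_\gamma\bigr]_a^t-\frac1{2\pi}\int_{B(0;R)}\Theta_\gamma(t,\zeta)\,dA(\zeta)
\end{equation}
whenever the integral exists.
If $\gamma$ is of class $C^1$, then for every such $R$,
\begin{equation}\label{eq:smooth}
 F_\gamma(t)=\int_a^t\gamma^*\lambda .
\end{equation}
Indeed, $\Theta_\gamma(t,\zeta)=\operatorname{Im}\int_a^t\gamma'/(\gamma-\zeta)$, and $\int_{B(0;R)}(z-\zeta)^{-1}dA(\zeta)=\pi\bar z$ for $|z|<R$.
So \eqref{eq:smooth} follows from Fubini's theorem and $\lambda=\frac12d(x\xi)-\frac12\operatorname{Im}(\bar z\,dz)$.

\begin{proposition}\label{prop:smoothing}
A Jordan arc $\gamma\colon[a,b]\to B(0;R)$ with integrable winding is Liouville regular, and $F_\gamma$ is a Liouville primitive for it.
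\end{proposition}
\begin{proof}
Let $\varphi$ map $\{|z|>1\}\cup\{\infty\}$ conformally onto the complement of the arc in the Riemann sphere, with $\varphi(\infty)=\infty$.
A branch of $\sqrt{(\zeta-\gamma(a))/(\zeta-\gamma(b))}$ maps this complement onto a Jordan domain.
By Carath\'eodory's theorem~\cite[Thm.~2.6]{Pommerenke}, $\varphi$ therefore extends continuously to the unit circle, and after a rotation
\[
 \varphi(e^{iu})=\gamma(\tau(u))\qquad(0\le u\le2\pi),
\]
where $\tau$ is continuous and restricts to an increasing homeomorphism $[0,u_*]\to[a,b]$ for some $u_*<2\pi$.
For $r\ge1$ put $c_r(u)=\varphi(re^{iu})$, $0\le u\le u_*$.
The arcs $c_r$ with $r>1$ are $C^1$-embeddings, and they converge uniformly to $c_1=\gamma\circ\tau$ as $r\searrow1$.

For $\zeta$ not on $\gamma$, the function
\[
 z\longmapsto\frac{\varphi(z)-\zeta}{z-\varphi^{-1}(\zeta)}
\]
is continuous and nowhere zero on $\{|z|\ge1\}\cup\{\infty\}$ and holomorphic in the interior.
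Let $h(z,\zeta)$ be a continuous argument of it, minus the value at $z=1$.
The argument of $z-\varphi^{-1}(\zeta)$ changes by at most $2\pi$ along an arc of any circle that misses $\varphi^{-1}(\zeta)$.
Hence, for almost every $\zeta$,
\begin{align}
 |h(e^{iu},\zeta)|&\le|\Theta_\gamma(\tau(u),\zeta)|+2\pi,\label{eq:h1}\\
 |\Theta_{c_r}(u,\zeta)|&\le|h(re^{iu},\zeta)|+|h(r,\zeta)|+2\pi.\label{eq:h2}
\end{align}
Since $h(\cdot,\zeta)$ is harmonic, $h(z,\zeta)$ is the average of its boundary values with respect to a probability measure that does not depend on $\zeta$.
Jensen's inequality gives
\[
 \int_K\bigl(|h(z,\cdot)|-M\bigr)_+dA\le\sup_u\int_K\bigl(|h(e^{iu},\cdot)|-M\bigr)_+dA .
\]
By \eqref{eq:h1} and \eqref{eq:h2}, the functions $\Theta_{c_r}(u,\cdot)$, for $r\ge1$ and $0\le u\le u_*$, are locally uniformly integrable.

Let $(r_n,u_n)\to(1,u)$ with $r_n\ge1$.
Then $\Theta_{c_{r_n}}(u_n,\zeta)\to\Theta_{c_1}(u,\zeta)$ for every $\zeta$ not on $\gamma$, so $F_{c_{r_n}}(u_n)\to F_{c_1}(u)$ by Vitali's theorem.
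It follows that $F_{c_1}=F_\gamma\circ\tau$ is continuous and that $F_{c_r}\to F_{c_1}$ uniformly.
We conclude by \eqref{eq:smooth} and Lemma~\ref{lem:AI}(2).
\end{proof}

\begin{proposition}\label{prop:absolute}
An absolutely Liouville regular arc is Liouville regular.
\end{proposition}
\begin{proof}
Let $(\gamma_n)_n$ have integrable winding and converge uniformly to $\gamma$, and use one radius $R$ for all $n$.
Let $0<\eta<1$.
By equicontinuity, $\diam\gamma_n([s,t])\le\eta^2$ for all $n$ when $t-s$ is small enough.
Then
\[
 |\Theta_{\gamma_n}(t,\zeta)-\Theta_{\gamma_n}(s,\zeta)|\le\arcsin\eta\qquad\text{for }\zeta\notin B(\gamma_n(s);\eta).
\]
The integral of the left-hand side over $B(\gamma_n(s);\eta)$ tends to zero with $\eta$, uniformly in $n,s,t$.
Thus the functions $F_{\gamma_n}$ are equicontinuous.
They vanish at $a$, so a subsequence converges uniformly.
Now apply Proposition~\ref{prop:smoothing} and Lemma~\ref{lem:AI}(1).
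\end{proof}

\section{Arcs of critical variation}\label{sec:variation}

Here we show that arcs of types (i) and (ii) are absolutely Liouville regular.
This stronger property is the one that survives a distortion of areas.

\subsection{A coordinate of bounded variation}

\begin{proposition}\label{prop:bv}
A Jordan arc $\gamma$ with $x_\gamma$ of bounded variation has integrable winding.
\end{proposition}
\begin{proof}
Let $n(x)$ be the number of $t$ with $x_\gamma(t)=x$.
By Banach's indicatrix theorem, $\int n\,dx$ is the total variation of $x_\gamma$.
In particular $n$ is finite almost everywhere, so the arc has measure zero.
The vertical line through $\zeta$ cuts the arc into at most $n(\operatorname{Re}\zeta)+1$ pieces, each lying in a closed half-plane bounded by that line.
Hence $|\Theta_\gamma(t,\zeta)|\le\pi(n(\operatorname{Re}\zeta)+1)$ for all $t$, and this majorant is locally integrable.
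\end{proof}

\subsection{Conjugate exponents}

Fix $1<p,q<\infty$ with $1/p+1/q=1$, and put
\[
 N(x+i\xi)\coloneqq\max\{|x|^q,|\xi|^p\},\qquad Q(z;r)\coloneqq\{\zeta\mid N(\zeta-z)<r\}.
\]
The set $Q(z;r)$ is a rectangle of area $4r$.
By uniform continuity and the scaling $(x,\xi)\mapsto(r^{1/q}x,r^{1/p}\xi)$, there is $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:N}
 N(z')\le\kappa N(z)\quad\Longrightarrow\quad\tfrac12N(z)\le N(z+z')\le2N(z).
\end{equation}
The next lemma bounds the winding of an embedded arc by one term for each dyadic shell around its endpoints.

\begin{lemma}\label{lem:crossing}
Let $P\colon[a,b]\to\bC$ be a polygonal Jordan arc, and let
\[
 d(\zeta)=\min\{N(\zeta-P(a)),N(\zeta-P(b))\},\qquad S_j=\{2^{j-2}\le d\le2^{j+1}\}\quad(j\in\bZ).
\]
Let $v_j$ be the supremum of $\sum_kN(P(t_k)-P(s_k))$ over finite families of non-overlapping intervals $[s_k,t_k]\subset P^{-1}(S_j)$.
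Then, for almost every $\zeta$,
\[
 |\Theta_P(b,\zeta)|\le2\pi+C\sum_{j\,:\,2^j\ge d(\zeta)}2^{-j}v_j,
\]
where $C$ depends only on $p$ and $q$.
\end{lemma}
\begin{proof}
We may assume that $\zeta$ is not on $P$ and that the horizontal and vertical lines through $\zeta$ contain no vertex or endpoint of $P$.
For each endpoint $o$, the function $N(\cdot-o)$ is non-decreasing along at least three of the four axis-parallel rays from $\zeta$.
So there is such a ray $\Gamma$ along which $d$ is non-decreasing.
If $\nu$ is the number of crossings of $P$ with $\Gamma$, counted with signs, then $|\Theta_P(b,\zeta)|\le2\pi(1+|\nu|)$.

The set $\Gamma_j=\Gamma\cap\{2^{j-1}<d\le2^j\}$ is an interval, which is empty unless $2^j\ge d(\zeta)$.
It lies in the union of the two closed rectangles $\overline{Q(o;2^j)}$.
Hence it can be partitioned into at most $C$ intervals $\sigma$, each contained in $Q(z_\sigma;\kappa^22^{j-1})$ for some $z_\sigma\in\sigma$.
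Put $U=Q(z_\sigma;\kappa2^{j-1})$.
By \eqref{eq:N}, we have $\overline U\subset S_j$ and $N(z'-z)\ge\kappa2^{j-2}$ for $z\in\sigma$ and $z'\in\partial U$.

Since $\overline U$ contains no endpoint of $P$, each component of $P^{-1}(U)$ parametrizes a crosscut of $U$.
A crosscut divides $U$ into two parts, so its crossings with $\sigma$ alternate in sign along $\sigma$ and add up to $0$ or $\pm1$.
A crosscut that meets $\sigma$ contains a subarc from $\sigma$ to $\partial U$, so there are at most $4\kappa^{-1}2^{-j}v_j$ such crosscuts.
Thus $\Gamma_j$ contributes at most $C2^{-j}v_j$ to $|\nu|$.
\end{proof}

\begin{proposition}\label{prop:critical}
An arc $\gamma\colon[a,b]\to\bC$ of type \textup{(i)} is absolutely Liouville regular.
\end{proposition}
\begin{proof}
Increasing the exponents, we may assume that $1<p,q<\infty$ and $1/p+1/q=1$.
For an interval $I$ put
\[
 \mu_\gamma(I)=\bigl\|x_\gamma|_I\bigr\|_{\pvar q}^q+\bigl\|\xi_\gamma|_I\bigr\|_{\pvar p}^p .
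\]
This quantity tends to zero uniformly with the length of $I$~\cite[Prop.~5.8]{FV}.
By Boedihardjo--Geng~\cite{BG} (see \cite[Lem.~3.2]{AI}), there are partitions $\Delta_n$ with mesh tending to zero for which the piecewise affine interpolations $\gamma_n$ of $\gamma$ are Jordan arcs.
Interpolation does not increase variation~\cite[Lem.~3.3]{AI}.
Therefore $\mu_{\gamma_n}(I)\le\mu_\gamma(I')$, where $I'\supset I$ is the smallest interval with endpoints in $\Delta_n$.

Let $\varepsilon>0$.
Choose $\eta>0$ such that, for all large $n$, we have $\mu_{\gamma_n}(I)\le\varepsilon$ whenever $I$ has length at most $2\eta$.
Since $\gamma$ is injective and $\gamma_n\to\gamma$ uniformly, there is $J\in\bZ$ such that, for all large $n$,
\[
 N(\gamma_n(s)-\gamma_n(s'))>2^{J+1}\quad\text{whenever }|s-s'|\ge\eta.
\]
Apply Lemma~\ref{lem:crossing} to $P=\gamma_n|_{[a,t]}$ for such $n$ and any $t>a$.
The terms with $j>J$, together with the term $2\pi$, add up to at most
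\[
 M\coloneqq2\pi+C2^{-J}\mu_\gamma([a,b]).
\]
For $j\le J$, the set $P^{-1}(S_j)$ lies within distance $\eta$ of $\{a,t\}$.
Shells with distinct indices congruent modulo $4$ are disjoint, so $\sum_{j\le J}v_j\le8\varepsilon$.
Since $|\{d\le2^j\}|\le8\cdot2^j$, we obtain
\[
 \int_\bC\bigl(|\Theta_{\gamma_n}(t,\cdot)|-M\bigr)_+dA\le64C\varepsilon .
\]
Each of the finitely many remaining polygons has bounded winding, as one edge contributes at most $\pi$.
Hence $(\gamma_n)_n$ has integrable winding.
\end{proof}

\section{Homeomorphisms with integrable twist}\label{sec:twist}

We now examine how a homeomorphism changes the winding of an arc.
Complex conjugation preserves Liouville regularity and absolute Liouville regularity, and composition with it preserves all our hypotheses on homeomorphisms.
In this section and the next, we may therefore assume that all homeomorphisms preserve orientation.

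\subsection{The twist function}

Let $\phi$ be a homeomorphism of $\bC$.
The fundamental group of $\{(z,z')\in\bC^2\mid z\ne z'\}$ is generated by a loop in which $z'$ turns once around $z$, and then $\phi(z')$ turns once around $\phi(z)$.
So there is a continuous branch
\[
 W_\phi(z,z')\coloneqq\arg\frac{\phi(z)-\phi(z')}{z-z'},
\]
unique up to an additive constant.
This is the angle function of~\cite{Fathi,GG}.
With a suitable choice of constants, for any path $\gamma$ and any $z$ not on it,
\begin{gather}
 W_{\phi^{-1}}(\phi(z),\phi(z'))=-W_\phi(z,z'),\label{eq:inverse}\\
 \Theta_{\phi\circ\gamma}(t,\phi(z))=\Theta_\gamma(t,z)+W_\phi(\gamma(t),z)-W_\phi(\gamma(a),z).\label{eq:cocycle}
\end{gather}

\begin{definition}
We say that $\phi$ has \emph{integrable twist} if, for each compact set $K$, the functions $W_\phi(z_0,\cdot)$ with $z_0\in K$ are locally uniformly integrable.
\end{definition}

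\begin{proposition}\label{prop:transport}
Let $\phi$ be nearly incompressible with integrable twist.
\begin{enumerate}[(1)]
\item The inverse $\phi^{-1}$ has the same two properties.
\item If an arc $\gamma$ is absolutely Liouville regular, so is $\phi\circ\gamma$.
\item If $\phi$ preserves area and an arc $\gamma$ is Liouville regular, so is $\phi\circ\gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assertion (1) follows from \eqref{eq:inverse}.
By \eqref{eq:cocycle}, $\phi$ maps a uniformly bounded family of arcs with integrable winding to another such family, which gives (2).

For (3), let $\gamma_n\to\gamma$ be $C^1$-embeddings whose primitives $f_n$ converge uniformly.
By Proposition~\ref{prop:bv}, each single arc $\gamma_n$ has integrable winding, and hence so does $\phi\circ\gamma_n$.
Choose a compact set $K\subset B(0;R_1)$ containing all $\gamma_n$, and then $R$ such that $D\coloneqq\phi^{-1}(B(0;R))$ contains $B(0;R_1)$.
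For $z_0\in K$ put
\[
 S(z_0)=\int_DW_\phi(z_0,z)\,dA(z)+\int_{D\setminus B(0;R_1)}\Arg\Bigl(1-\frac{z_0}z\Bigr)dA(z),
\]
where $\Arg$ is the principal branch.
This function is continuous by Vitali's theorem.
For $|z|\ge R_1$, the winding $\Theta_{\gamma_n}(t,z)$ is the increment of $\Arg(1-\gamma_n/z)$ over $[a,t]$.
Since $\phi$ preserves area, integrating \eqref{eq:cocycle} over $D$ gives
\[
 \int_{B(0;R)}\Theta_{\phi\circ\gamma_n}(t,\cdot)\,dA=\int_{B(0;R_1)}\Theta_{\gamma_n}(t,\cdot)\,dA+S(\gamma_n(t))-S(\gamma_n(a)).
\]
By \eqref{eq:F} and \eqref{eq:smooth}, this means that
\[
 F_{\phi\circ\gamma_n}=f_n+H\circ\gamma_n-H(\gamma_n(a)),\qquad H\coloneqq\tfrac12\bigl((x\xi)\circ\phi-x\xi\bigr)-\tfrac1{2\pi}S .
\]
The left-hand side is a Liouville primitive for $\phi\circ\gamma_n$ by Proposition~\ref{prop:smoothing}, and the right-hand side converges uniformly.
Lemma~\ref{lem:AI}(1) completes the proof.
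\end{proof}

\subsection{Mean oscillation of the twist}

Let $\psi$ be a homeomorphism, fix $z_0$, and write $W=W_\psi(z_0,\cdot)$.
Denote by $W_B$ the mean of $W$ over a disk $B$, and put
\begin{gather*}
 A_k=\{2^{-k-1}\le|z-z_0|\le2^{-k}\},\qquad B_z=B\bigl(z;\tfrac14|z-z_0|\bigr),\\
 e_k(z_0)=\sup_{z\in A_k}\int_{B_z}|W-W_{B_z}|\,dA .
\end{gather*}
For $z\in A_k$, the disk $2B_z$ lies in $A_k'=\{2^{-k-2}<|\cdot-z_0|<2^{-k+1}\}$.
The annuli $A_k'$ with $k>J$ lie in $B(z_0;2^{-J})$ and cover each point at most three times.

\begin{lemma}\label{lem:chain}
If $\sum_{k>J}e_k(z_0)\to0$ as $J\to\infty$, locally uniformly in $z_0$, then $\psi$ has integrable twist.
\end{lemma}
\begin{proof}
If $z,z'\in A_k$ and $|z-z'|\le2^{-k-4}$, then $B_z\cap B_{z'}$ contains $B(z;2^{-k-4})$, and so $|W_{B_z}-W_{B_{z'}}|\le C4^ke_k$.
Every point of $A_k$ is joined to $A_k\cap A_{k-1}$ by a bounded number of such steps.
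Hence $M_k\coloneqq\sup_{z\in A_k}|W_{B_z}|$ satisfies $M_k\le M_{k-1}+C4^ke_k$.
A bounded number of the disks $B_z$, $z\in A_k$, cover $A_k$.
For $k>J$ we thus have
\[
 \int_{A_k}|W|\,dA\le C(4^{-k}M_k+e_k)\le C4^{-k}M_J+C\sum_{J<j\le k}4^{j-k}e_j .
\]
Summing over $k\ge n$, where $n>J$, gives
\[
 \int_{B(z_0;2^{-n})}|W|\,dA\le C4^{-n}M_J+C\sum_{j>J}e_j .
\]
Since $W_\psi$ is continuous off the diagonal, $M_J$ is locally bounded in $z_0$.
Choosing first $J$ and then $n$, we make the right-hand side small, locally uniformly in $z_0$.
Finally, $W_\psi(z_0,z)$ is bounded on compact subsets of $\{|z-z_0|\ge2^{-n}\}$.
\end{proof}

A short path may turn many times around a point by passing very close to it.
The following lemma shows that inside a simply connected domain these turns cancel.

\begin{lemma}\label{lem:argument}
Let $V\subset\bC\setminus\{o\}$ be a simply connected domain and let $w$ be a continuous branch of $\arg(\cdot-o)$ on $V$.
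If $z,z'$ are joined in $V$ by a path of length $\ell$, then
\[
 |w(z)-w(z')|\le\frac{4\pi\ell}{r},\qquad r\coloneqq\min\{|z-o|,|z'-o|\}.
\]
\end{lemma}
\begin{proof}
Passing to a fine inscribed polygon and erasing its loops, we may assume that the path is a polygonal Jordan arc in $V$.
Cut it at the points where it meets $\partial B(o;r)$, and consider a piece of length $\ell'$.
If the piece avoids $B(o;r/2)$, then $w$ changes by at most $2\ell'/r$ along it.
Otherwise $\ell'\ge r/2$ and the piece is a crosscut of $B(o;r)$.
Together with one of the two arcs of the circle, it bounds a Jordan domain that does not contain $o$.
So $w$ changes along it by at most $2\pi\le4\pi\ell'/r$.
\end{proof}

For a disk $B$, let $\ell_\psi(B)$ be the infimum of all $\ell$ such that any two points of $\psi(B)$ are joined in $\psi(2B)$ by a path of length at most $\ell$.

\begin{lemma}\label{lem:oscillation}
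Let $\psi$ be nearly incompressible, and let $B$ be a disk of radius $\rho$ with $z_0\notin2B$, contained in a fixed compact set.
Then
\[
 \int_B|W-W_B|\,dA\le C\rho\bigl(\rho+\ell_\psi(B)\bigr).
\]
\end{lemma}
\begin{proof}
Put $o=\psi(z_0)$ and $V=\psi(2B)$.
On $B$ we have $W(z)=w(\psi(z))-\arg(z-z_0)$ for suitable branches, and the last term oscillates by at most $\pi$.
By Lemma~\ref{lem:argument},
\begin{align*}
 \int_B|W-W_B|\,dA&\le\frac1{|B|}\iint_{B\times B}|W(z)-W(z')|\,dA\,dA\\
 &\le\pi|B|+8\pi\ell_\psi(B)\int_B\frac{dA(z)}{|\psi(z)-o|}.
\end{align*}
The last integral is at most $L\int_{\psi(B)}|\zeta-o|^{-1}dA(\zeta)\le2L\sqrt{\pi|\psi(B)|}\le C\rho$.
\end{proof}

\section{H\"older, Besov and Sobolev homeomorphisms}\label{sec:admissible}

It remains to verify the hypothesis of Lemma~\ref{lem:chain}.
Throughout this section $z_0$ ranges over a compact set, $k$ is large, and $B=B_z$ with $z\in A_k$.
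The radius $\rho$ of $B$ lies between $2^{-k-3}$ and $2^{-k-2}$.
Constants may depend on the homeomorphism and the compact set, but not on $z_0$, $k$ or $B$.

\subsection{Admissible homeomorphisms}

For a homeomorphism in $B^s_m$, the bound on increments improves to a bound on oscillations.

\begin{lemma}\label{lem:besov}
Let $\phi\in B^s_m$ be a homeomorphism, where $sm>1$, and put $O_\delta(z)=\diam\phi(z+[-\delta,\delta]^2)$.
Then $\|O_\delta\|_{L^m(K)}\le C_K\delta^s$ for every compact set $K$ and $0<\delta\le1/2$.
\end{lemma}
\begin{proof}
Let $|h|\le1$ and $h_n=2^{-n}h$.
By continuity and binary expansion,
\[
 \sup_{0\le t\le1}|\phi(z+th)-\phi(z)|\le\sum_{n\ge0}\max_{0\le j<2^n}\bigl|\phi(z+(j+1)h_n)-\phi(z+jh_n)\bigr|.
\]
The $n$-th term has $L^m(K)$-norm at most $C2^{n/m}(2^{-n}|h|)^s$.
Since $sm>1$, the left-hand side has norm at most $C|h|^s$.
The image of a closed square under a homeomorphism has the same diameter as the image of its boundary.
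It now suffices to apply the last estimate to the four sides.
\end{proof}

\begin{proposition}\label{prop:admissible}
Every admissible homeomorphism $\phi$ has integrable twist.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:transport}(1), we may assume that $\phi$ itself satisfies one of (A1)--(A3), and it is enough to treat either $\phi$ or $\phi^{-1}$.

In cases (A1) and (A2) we take $\psi=\phi^{-1}$.
Put $X=\psi(\overline B)$ and $V=\psi(2B)$, so that $|V|\le C\rho^2$.
For $y\in X$, let $y^*$ be a nearest point of $\partial V$.
Then
\begin{equation}\label{eq:gap}
 |\phi(y)-\phi(y^*)|\ge\rho .
\end{equation}
For each $\delta\in\{2^j\mid j\in\bZ\}$, choose a maximal subset $Z_\delta$ of $\{y\in X\mid\delta\le|y-y^*|<2\delta\}$ whose points are at mutual distance at least $\delta$, and let $n_\delta$ be its cardinality.
The disks $B(y;\delta/2)$, $y\in Z_\delta$, are disjoint and lie in $V$.
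Hence
\begin{equation}\label{eq:count1}
 n_\delta\le C\rho^2\delta^{-2}.
\end{equation}
In particular, $n_\delta=0$ unless $\delta\le C\rho$.
The disks $B(y;\delta)$, for all $\delta$ and all $y\in Z_\delta$, lie in $V$ and cover the connected set $X$.
Any two points of $X$ are therefore linked by a chain of distinct disks from this cover in which consecutive disks meet.
Following the centers, we obtain
\begin{equation}\label{eq:length}
 \ell_\psi(B)\le2\sum_\delta\delta\,n_\delta .
\end{equation}

Assume (A1).
By \eqref{eq:gap}, $n_\delta=0$ unless $C_0\,\omega(2\delta)\ge\rho$, where $C_0$ is a constant.
So \eqref{eq:count1} and \eqref{eq:length} give $\ell_\psi(B)\le C\rho^2/\omega^{-1}(\rho/C_0)$.
By Lemma~\ref{lem:oscillation},
\[
 e_k(z_0)\le C4^{-k}+\frac{C8^{-k}}{\omega^{-1}(2^{-k-3}/C_0)} .
\]
These bounds are summable if $\int_0^1r^2\,dr/\omega^{-1}(r)<\infty$.
This is the condition in (A1), since by Fubini's theorem
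\begin{equation}\label{eq:dini}
 \int_0^1\frac{\omega(t)^3}{t^2}\,dt=3\int_0^{\omega(1)}r^2\Bigl(\frac1{\omega^{-1}(r)}-1\Bigr)dr .
\end{equation}
Thus Lemma~\ref{lem:chain} applies.

Assume (A2), so that $sm>(m+2)/3>1$.
By \eqref{eq:gap}, we have $O_{3\delta}\ge\rho$ on each disk $B(y;\delta/2)$ with $y\in Z_\delta$.
Lemma~\ref{lem:besov} and Chebyshev's inequality give
\begin{equation}\label{eq:count2}
 n_\delta\le C\rho^{-m}\delta^{sm-2}.
\end{equation}
Put $\delta_0=\rho^{(m+2)/(sm)}$.
In \eqref{eq:length}, use \eqref{eq:count1} for $\delta\ge\delta_0$ and \eqref{eq:count2} for $\delta<\delta_0$.
Both geometric series are at most $C\rho^2/\delta_0$.
Hence
\[
 e_k(z_0)\le C(4^{-k}+2^{-\beta k}),\qquad\beta\coloneqq3-\frac{m+2}{sm}>0,
\]
and Lemma~\ref{lem:chain} applies again.

In case (A3) we take $\psi=\phi$.
Let $\Lambda(t)$ be the length of the Jordan curve $\phi(\partial B(z;t))$.
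Then
\[
 \int_\rho^{2\rho}\Lambda(t)\,dt\le|D\phi|(2B).
\]
For smooth maps this follows by integrating in polar coordinates.
It passes to $\phi$ by mollification, lower semicontinuity of length and Fatou's lemma.
Choose $t\in(\rho,2\rho)$ with $\Lambda(t)\le|D\phi|(2B)/\rho$.
Join two given points of $\phi(B)$ by segments to their nearest points on this curve, and connect the latter along the curve.
This shows that $\ell_\phi(B)\le3\Lambda(t)$.
By Lemma~\ref{lem:oscillation}, $e_k(z_0)\le C(4^{-k}+|D\phi|(A_k'))$, and therefore
\[
 \sum_{k>J}e_k(z_0)\le C4^{-J}+C|D\phi|\bigl(B(z_0;2^{-J})\bigr).
\]
The measure $|D\phi|$ has no atoms, since it vanishes on sets of zero length~\cite[Lem.~3.76]{AFP}.
So the right-hand side tends to zero locally uniformly in $z_0$, as Lemma~\ref{lem:chain} requires.
\end{proof}

\subsection{Homeomorphisms of finite energy}

Here we make no assumption on areas.
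The conformal invariance of the Dirichlet integral takes its place.

\begin{proposition}\label{prop:energy}
If $\phi\in W^{1,2}_\loc$ is a homeomorphism, then $\psi=\phi^{-1}$ has integrable twist, and the image of every segment under $\phi$ is absolutely Liouville regular.
\end{proposition}
\begin{proof}
Let $\chi$ be a $\rho^{-1}$-Lipschitz function equal to $1$ on $B$ and to $0$ outside $2B$.
Choose a branch of $\log(\cdot-\psi(z_0))$ on the simply connected domain $\psi(3B)$.
Let $\widetilde X$ and $\widetilde V$ be the images of $\psi(\overline B)$ and $\psi(2B)$ under this branch.
Transport $\chi\circ\phi$ by the same branch and extend it by zero.
We obtain a continuous function $g\in W^{1,2}(\bC)$ with $g=1$ on $\widetilde X$, $g=0$ outside $\widetilde V$, and
\[
 \int_\bC|\nabla g|^2dA\le\rho^{-2}\int_{\psi(2B)}|D\phi|^2dA .
\]

Let $T$ be the oscillation of the imaginary part on $\widetilde X$, and suppose that $T>8\pi$.
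Take $u\in\widetilde X$ and $2\pi\le t\le4\pi$.
The circle $\partial B(u;t)$ meets the connected set $\widetilde X$.
It also meets the complement of the bounded Jordan domain $\widetilde V$, because this complement is connected and unbounded and contains $u+2\pi i$.
For almost every such $t$, the Cauchy--Schwarz inequality gives $1\le2\pi t\int_{\partial B(u;t)}|\nabla g|^2$.
Thus $g$ has energy at least $(\log2)/2\pi$ in $B(u;4\pi)$.
There are at least $T/8\pi$ disjoint disks of this kind.
In all cases, therefore, $T\le C(1+\int|\nabla g|^2)$.

The oscillation of $W_\psi(z_0,\cdot)$ on $B$ is at most $T+\pi$.
Consequently
\[
 e_k(z_0)\le C4^{-k}+C\int_{\psi(A_k')}|D\phi|^2dA .
\]
The diameter of $\psi(B(z_0;2^{-J}))$ tends to zero locally uniformly in $z_0$, so $\psi$ has integrable twist by Lemma~\ref{lem:chain}.

Let $\sigma$ be a segment.
Its translates in the normal direction are disjoint, so all but countably many of their images under $\phi$ have measure zero.
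Choose such translates $\sigma_n\to\sigma$ and put $\gamma_n=\phi\circ\sigma_n$.
Since $|\Theta_{\sigma_n}|\le\pi$, formulas \eqref{eq:inverse} and \eqref{eq:cocycle} give
\[
 |\Theta_{\gamma_n}(t,\zeta)|\le\pi+|W_\psi(\gamma_n(t),\zeta)|+|W_\psi(\gamma_n(a),\zeta)| .
\]
Hence $(\gamma_n)_n$ has integrable winding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:critical}, \ref{prop:bv} and~\ref{prop:energy} show that arcs of types (i), (ii) and (iii) are absolutely Liouville regular.
Propositions~\ref{prop:admissible} and~\ref{prop:transport}(2) extend this to type (iv).
The theorem follows from Proposition~\ref{prop:absolute} and Lemma~\ref{lem:AI}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
For an arc, apply Propositions~\ref{prop:admissible} and~\ref{prop:transport}(3) to $\phi$ and to $\phi^{-1}$.
For a Jordan curve, cut it into arcs and use Lemma~\ref{lem:AI}(2) and~(3).
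\end{proof}

\section{Examples and non-examples}\label{sec:examples}

We first exhibit curves to which the earlier criteria do not apply, and then prove Theorem~\ref{thm:sharp}.

\subsection{A curve with many coils}

The conformal criterion~\cite[Thm.~1.7]{AI} asks that the images of the radial tails under a Riemann map have uniformly vanishing length.
It implies that all boundary points can be reached from a fixed interior point by paths of bounded length in the domain.

\begin{proposition}\label{prop:example}
Let $1/3<\alpha<1/2$.
There is an area-preserving, locally $\alpha$-H\"older homeomorphism $\phi$ for which $\Omega=\phi((0,1)^2)$ has the following properties.
\begin{enumerate}[(1)]
\item For every bi-Lipschitz homeomorphism $\chi$ of the plane and every $q<1/\alpha$, both coordinates of $\chi$ have infinite $q$-variation along $\partial\Omega$.
\item The curve $\partial\Omega$ satisfies the hypotheses of neither \cite[Thm.~1.6]{AI} nor \cite[Thm.~1.7]{AI}.
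\end{enumerate}
\end{proposition}
\begin{proof}
Put $r_j=\varepsilon/(j\log^2(j+1))$ and $N_j=\lceil r_j^{1-1/\alpha}\rceil$.
For small $\varepsilon$ there is a decreasing sequence of real numbers $a_j$ such that the disks $B(a_j;2r_j)$ are disjoint and lie in the strip $\{0<x<1\}$.
For $r_j\le r\le2r_j$, let $\phi$ rotate $\partial B(a_j;r)$ through the angle $2\pi N_j(2-r/r_j)$, and let $\phi$ be the identity elsewhere.
The part of $\phi-\mathrm{id}$ supported in the $j$-th disk has increments at distance $t$ bounded by
\[
 C\min\{N_jt,r_j\}\le C(N_jt)^\alpha r_j^{1-\alpha}\le Ct^\alpha .
\]
Since the disks are disjoint, $\phi$ is locally $\alpha$-H\"older.

In the $j$-th annulus, $\partial\Omega$ contains a spiral with $N_j$ turns.
Each turn, closed by a radial segment of length $r_j/N_j$, surrounds $B(a_j;r_j)$.
If $\chi$ is $L$-bi-Lipschitz and $j$ is large, each coordinate of $\chi$ therefore oscillates by at least $r_j/L$ on each turn.
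For $q<1/\alpha$ we have
\[
 \sum_jN_jr_j^q\ge\sum_jr_j^{1+q-1/\alpha}=\infty,
\]
which proves (1).

If $\partial\Omega$ is cut into finitely many arcs, one of them contains all but finitely many of the spirals, and (1) holds for that arc.
On the other hand, each arc allowed in~\cite[Thm.~1.6]{AI} has a coordinate of finite $2$-variation after a bi-Lipschitz change of coordinates.
So that theorem does not apply.
Finally, a path in $\Omega$ that crosses the $j$-th annulus turns around $a_j$ by at least $2\pi N_j-\pi$.
Its length is thus at least $\pi N_jr_j$, which tends to infinity.
This rules out the conformal criterion.
\end{proof}

\subsection{Spirals at the thresholds}

The non-examples are variants of the spirals in~\cite[Sect.~6.1]{AI}.
The maps in (c) and (d) are infinite twists, of the kind used in~\cite{CHS}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In each case the arc is a $C^1$-embedding away from one endpoint, and the integral of $\lambda$ is unbounded near that endpoint.
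By Lemma~\ref{lem:AI}(4), such an arc is not Liouville regular.
In polar coordinates, $\lambda=\frac12d(x\xi)-\frac12r^2d\theta$.

(a) Choose $\alpha>1/q$ and $\beta>1/p$ with $\alpha+\beta=1$, and put
\[
 \gamma(\theta)=(\theta^{-\alpha}\cos\theta,\ \theta^{-\beta}\sin\theta)\quad(\theta\ge1),\qquad\gamma(\infty)=0.
\]
Different parameters give points on disjoint ellipses, so $\gamma$ is a Jordan arc.
Between its $k$-th and $(k+1)$-st zeros, $x_\gamma$ has total variation $O(k^{-\alpha})$.
Inserting zeros into a partition, we find $\|x_\gamma\|_{\pvar q}^q\le C\sum_kk^{-\alpha q}<\infty$.
Likewise $\xi_\gamma$ has finite $p$-variation.
However, the integral of $\gamma^*\lambda=(-\theta^{-1}\sin^2\theta+O(\theta^{-2}))\,d\theta$ diverges.

(b) Put $g(r)=1-\log r$, and define
\[
 \phi(re^{i\theta})=g(r)^{-1/2}e^{i(\theta+g(r))}\quad(0<r\le1),
\]
with $\phi(0)=0$ and $\phi(z)=e^iz$ for $|z|\ge1$.
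This is a homeomorphism with $|D\phi(z)|\le C/|z|$ in the unit disk, so it lies in $W^{1,m}_\loc$ for all $m<2$.
It maps $[0,1]$ to the spiral $r=\theta^{-1/2}$, $\theta\ge1$, along which $\int r^2d\theta=\infty$.

(c) Put
\[
 g(r)=\int_r^1\frac{dt}{\omega^{-1}(t)},\qquad\phi(z)=ze^{ig(|z|)},\qquad\phi(0)=0.
\]
This homeomorphism preserves area, and its inverse is obtained by changing the sign of $g$.
The operator norm of $D\phi(z)$ is at most $1+|z|/\omega^{-1}(|z|)$, which is non-increasing in $|z|$ by concavity.
Let $|z-z'|=t$.
If the segment from $z$ to $z'$ avoids $B(0;\omega(t))$, then $|\phi(z)-\phi(z')|\le t+\omega(t)$.
Otherwise $|\phi(z)-\phi(z')|\le|z|+|z'|\le t+2\omega(t)$.
Since $t\le C\omega(t)$ for bounded $t$, the map $\phi$ has modulus $\omega$, and so does $\phi^{-1}$.
Along $\phi([0,1])$ we have $r^2d\theta=-r^2dr/\omega^{-1}(r)$, whose integral diverges by \eqref{eq:dini}.

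(d) Take the map in (c) with $\omega(t)=t^{1/3}$, and let $|h|=t\le1$.
The increment $|\phi(z+h)-\phi(z)|$ is at most $3t^{1/3}$ everywhere, and at most $t(1+4|z|^{-2})$ when $|z|\ge2t^{1/3}$.
For $m>1$ and a compact set $K$, it follows that
\begin{align*}
 \int_K|\phi(z+h)-\phi(z)|^m\,dA&\le Ct^{(m+2)/3}+Ct^m\bigl(1+t^{(2-2m)/3}\bigr)\\
 &\le Ct^{(m+2)/3}.
\end{align*}
Thus $\phi\in B^{1/3+2/(3m)}_m$, and the same estimate holds for $\phi^{-1}$.
\end{proof}

\end{document}
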